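# Asymptotically free confinement in the massless Schwinger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four-fermion operators can make the massless charge-$N$ Schwinger model confine. The known construction needs a large Thirring coupling and is controlled only for weak deformations. It protects masslessness only for even $N$, where it leaves charge $N/2$ screened. We remove these restrictions. With two flavors, a single marginal four-fermion operator that preserves $SU(2)\times SU(2)$ chiral symmetry confines every charge $k\neq0$ mod $N$, for every $N\ge2$. In a lattice regularization of the bosonized theory we prove that the string tensions stay bounded away from zero as the cutoff is removed and the bare coupling tends to zero. This holds for every value of the gauge coupling. It follows from a general theorem on deformed $U(1)^r$ gauge theories, in which a charge is screened exactly when an anomaly forces it to be. The theorem also extends confinement in the one-flavor model to arbitrary deformation strength and to the marginal point $g=\pi/2$.

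## 1 Introduction

Two-dimensional QED is the simplest setting in which to ask how confinement and chiral symmetry fit together [1]. When the fermions have charge $N$, the theory has a $\mathbb Z_N$ 1-form symmetry, and the tension $T_k$ of a string between test charges $\pm k$ is a sharp order parameter. For massless fermions all the $T_k$ vanish, because of a mixed 't Hooft anomaly with the discrete chiral symmetry [2]. This is unlike the behavior expected of 4d gauge theories.

Cherman, Jacobson, Shifman, Ünsal and Vainshtein [3], developing a remark in [4], showed that masslessness itself is not the obstruction. They added a Thirring term with coupling $g$ and a four-fermion operator $\mathcal O_\chi$ of chiral charge 2 and dimension $4/(1+2g/\pi)$. For $g>\pi/2$ this operator is relevant, and at first order in its coefficient $T_k\propto\sin^2(2\pi k/N)$. Their result has four limitations.

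1. The ultraviolet fixed point is strongly interacting.
2. For even $N$ a $\mathbb Z_2$ symmetry forbids a mass, but charge $N/2$ is screened. In particular $N=2$ does not confine.
3. For odd $N$ no symmetry forbids a mass.
4. The calculation needs a weak deformation, and the running of the coupling at $g=\pi/2$ is left open.

All four can be removed. Take two flavors of charge $N$, no bare Thirring term, and the action
$$
S=\int d^2x\Big[\frac{f_{\mu\nu}^2}{4e^2}+\sum_{i=1,2}\bar\psi^i\gamma^\mu D_\mu\psi^i-\frac{\pi y}{2}\big(\mathcal O_{\det}+\mathcal O_{\det}^\dagger\big)\Big],
\qquad
\mathcal O_{\det}=\det\big(\bar\psi_L^i\psi_R^j\big). \tag{1.1}
$$
The operator $\mathcal O_{\det}=2\bar\psi_L^1\psi_R^1\bar\psi_L^2\psi_R^2$ is marginal at the free fixed point. It is invariant under $SU(2)_L\times SU(2)_R$, which forbids every mass term.

Let $a$ be the lattice spacing and $\bar k$ the distance from $k$ to $N\mathbb Z$. Our main result is that for any scale $\Lambda$ there is a bare coupling, independent of $e$ and **tending to zero** as $a\to0$, for which
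$$
c\,\min(\Lambda^2,N^2e^2)\,\sin^2\frac{\pi k}{N}\;\le\;T_k\;\le\;\frac{e^2}{2}\,\bar k^2 . \tag{1.2}
$$
Here $c>0$ is an absolute constant, and $e/\Lambda$ is arbitrary. The upper bound becomes exact as $e/\Lambda\to0$. Thus (1.1) is asymptotically free, has a continuous chiral symmetry, and confines all nonzero $N$-alities.

As in [3], we take the bosonization dictionary as given. The theorems are rigorous statements about the bosonized theory on a lattice. The only perturbative argument is the estimate (2.3), which is not used in any proof.

Several ingredients have a history. The operator $\mathcal O_{\det}$ is the 't Hooft vertex, or the umklapp term of the half-filled Hubbard chain [5], and its condensate in the Schwinger model was studied in [6]. Recent analyses of the two-flavor model obtain $\theta$ dependence from fermion masses [7]. Marginal four-fermion terms were used to produce confinement in 2d adjoint QCD, where charge $N/2$ remains screened for even $N$ [8]. Rigorous results for the massive Schwinger model at small mass go back to [9].

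Our main technical step, Proposition 1, says that the ungauged sine-Gordon field orders when the cosine is relevant or marginal. This phenomenon is not claimed as new. Bhattacharya [10] has constructed the ungauged marginal theory by renormalization group methods, with a sharp mass law and with pinning obtained from free boxes. The corresponding threshold for the discrete Gaussian model is established in [11]. We need a form that is uniform in the bare coupling, and we give a short direct proof. It combines correlation inequalities [12, 13], the energy–entropy argument of [14], and the cutting into free boxes familiar from constructive field theory and homogenization [15].

## 2 Confinement from elementary considerations

### 2.1 One flavor

The string tension is a difference of vacuum energy densities [1],
$$
T_k=\mathcal E(\theta+2\pi k)-\mathcal E(\theta), \tag{2.1}
$$
and we work at $\theta=0$. Write $\bar\psi_L\psi_R\propto e^{i\varphi}$. The chiral rotation $\varphi\to\varphi+2\pi j/N$ shifts $\theta$ by $2\pi j$. If such a rotation with $j\ne0$ mod $N$ is a symmetry, it forbids the mass term, but it also forces $T_j=0$.

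With one flavor, therefore, protecting masslessness by a chiral rotation always leaves a nontrivial charge screened. Moreover $e^{ip\varphi}$ has dimension $p^2$ at the free fixed point, so every candidate with $p\ge2$ is irrelevant there. Limitations 1–3 cannot be removed without adding matter.

### 2.2 Two flavors

With two flavors, $\mathcal O_{\det}\propto e^{i\chi}$, where $\chi=\varphi_1+\varphi_2$. This is also the only combination that couples to the gauge field. Integrating out the gauge field in a background of electric flux $k$ gives
$$
\mathcal L=\frac{(\partial\chi)^2}{16\pi}+\frac{e^2}{2}\Big(\frac{N\chi}{2\pi}-k\Big)^2-\frac{y}{2\pi}\cos\chi+\frac{(\partial(\varphi_1-\varphi_2))^2}{16\pi}. \tag{2.2}
$$
We take $y>0$, since the sign of $y$ can be traded for a shift of $\theta$ by $N\pi$. The last term is the decoupled $SU(2)_1$ sector that carries the chiral symmetry. The remaining shifts $\chi\to\chi+2\pi$ change $k$ by $N$, so they force no screening.

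The same conclusion is suggested by counting zero modes. An instanton of topological charge $1/N$ has four of them, and one insertion of $\mathcal O_{\det}$ absorbs all four.

Perturbation theory indicates the size of the effect. Normalize $e^{i\chi}$ to have a unit two-point function, and write its dimension as $2-x$. The Kosterlitz equations [14] in the logarithm of the length scale are $\dot x=y^2$ and $\dot y=xy$. Starting from $x=0$, they give $y(\mu)\simeq1/\log(\mu/\Lambda_1)$ in the continuum limit, where $\Lambda_1$ is the one-loop scale.

At $y=0$ the field $\chi$ has mass $m_\gamma=Ne\sqrt{2/\pi}$, and $|\langle e^{i\chi}\rangle|=m_\gamma^2\exp(2\gamma_E)/4$. To leading logarithmic order,
$$
T_k\simeq\frac{\exp(2\gamma_E)}{4\pi}\,\frac{m_\gamma^2}{\log(m_\gamma/\Lambda_1)}\,\sin^2\frac{\pi k}{N},\qquad m_\gamma\gg\Lambda_1 . \tag{2.3}
$$
We now turn to arguments that need no small parameter.

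## 3 Bosonization

It costs little to treat $U(1)^r$ gauge theory with $n$ massless Dirac fermions. The charges form an integer $r\times n$ matrix $Q$ of rank $r$. Bosonization gives $n$ scalars $\varphi$ with a positive stiffness matrix $K$. This matrix contains the Thirring couplings and equals $\mathbb 1/4\pi$ for free fermions.

We add a finite set $V$ of chirality-violating operators $\cos(v\cdot\varphi)$, with $v\in\mathbb Z^n\setminus\{0\}$. Their dimensions are
$$
\Delta_v=\frac{v\cdot K^{-1}v}{4\pi}.
$$
As in [3], integrating out the gauge fields leaves real-valued scalars in a background flux $q\in\mathbb R^r$. On a square $\Omega$ of the lattice, with free boundary conditions, the action is
$$
S_q=\frac12\sum_{\langle xx'\rangle}(\varphi_x-\varphi_{x'})\cdot K(\varphi_x-\varphi_{x'})
+\frac{e^2a^2}{2}\sum_x\Big|\frac{Q\varphi_x}{2\pi}-q\Big|^2
-\sum_x\sum_{v\in V}z_v\cos(v\cdot\varphi_x). \tag{3.1}
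$$
The bare couplings $z_v$ are dimensionless and positive. Bosonized regulators of this kind keep the shift symmetries and their anomalies exact [16].

We regulate zero modes by a small mass, which is removed at fixed lattice size. This averages each zero mode uniformly, so an exponential with non-integer total charge under such a mode has expectation zero. Following (2.1), we define
$$
T(q)=\lim_{\Omega}\frac{1}{a^2|\Omega|}\log\frac{Z_\Omega(0)}{Z_\Omega(q)}. \tag{3.2}
$$
Throughout, the side of every square is a power of 2.

Two groups control the answer:
$$
\mathcal S=\{Q\alpha:\ \alpha\in\mathbb R^n,\ v\cdot\alpha\in\mathbb Z\ \text{for all }v\in V\},\qquad
\mathcal K=\{\nu\in\mathbb R^r:\ Q^T\nu\in\mathbb ZV\}.
$$
Here $\mathbb ZV$ is the integer span of $V$. The group $\mathcal S$ consists of the fluxes that can be removed by a chiral rotation preserving all the deformations. Its integer points are the charges screened by a mixed anomaly. The lattice $\mathcal K$ consists of the topological charges whose zero modes the deformations can absorb.

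Since $Q$ and $V$ are integral, $\mathcal S$ is closed. Its annihilator is $\mathcal K$, and therefore
$$
\mathcal S=\{q:\ \nu\cdot q\in\mathbb Z\ \text{for all }\nu\in\mathcal K\}. \tag{3.3}
$$

**Theorem 1.** *For any $a,e>0$, any $K$ and any $z_v>0$, the limit (3.2) exists and is nondecreasing in $e$ and in each $z_v$. It satisfies $T(q)\le\frac12e^2\,\mathrm{dist}(q,\mathcal S)^2$, and $T(q)=0$ if and only if $q\in\mathcal S$.*

This does not yet say that the tension survives the continuum limit. That is the content of the next theorem.

**Theorem 2.** *Suppose $\Delta_v\le2$ for all $v\in V$. There are bare couplings $z_v(\Lambda a)$, independent of $e$ and tending to zero as $\Lambda a\to0$, such that the following hold for all small $\Lambda a$.*

*(a) For every nonzero $\nu\in\mathcal K$ and every $e>0$,*
$$
T(q)\ge c\,\min\big(\Lambda^2,\ e^2/|\nu|^2\big)\,\sin^2(\pi\nu\cdot q).
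$$
*The constant $c>0$ depends only on $Q$, $V$ and $\nu$. It is absolute if $V=\{v\}$ and $Q^T\nu=v$.*

*(b) As $e/\Lambda\to0$, $T(q)/e^2\to\frac12\mathrm{dist}(q,\mathcal S)^2$, uniformly in $a$.*

Here are three examples with gauge group $U(1)$ and all fermions of charge $N$. In the last one, $u_i$ denotes the $i$-th unit vector.

| Model | $V$ | $\Delta_v$ | $\mathcal S$ |
|---|---|---|---|
| One flavor with $\mathcal O_\chi$ [3] | $\{2\}$ | $4/(1+2g/\pi)$ | $\frac N2\mathbb Z$ |
| Two flavors with $\mathcal O_{\det}$ | $\{(1,1)\}$ | $2$ | $N\mathbb Z$ |
| $n\ge2$ flavors with $-\sum_{i<j}\bar\psi^i\psi^i\,\bar\psi^j\psi^j$ | $\{u_i\pm u_j\}$ | $2$ | $N\mathbb Z$ for even $n$, $\frac N2\mathbb Z$ for odd $n$ |

The second row, with $\nu=1/N$, gives (1.2). The first row, with $\nu=2/N$, gives confinement in the model of [3] for all $g\ge\pi/2$ and all $\Lambda/e$. The third row shows that the screening pattern of [3] also occurs with a free ultraviolet fixed point, starting from three flavors.

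## 4 Dynamics on $\mathbb R^2$

### 4.1 Correlation inequalities

Consider a finite-dimensional integral $Z_b$ with weight
$$
\exp\Big[-\frac12\sum_ic_i(G_i-b_i)^2+\sum_jz_j\cos F_j\Big],\qquad c_i,z_j\ge0,
$$
where the $G_i$ and $F_j$ are linear in the integration variables. Brackets denote expectations at $b=0$. For a linear functional $F$ we write $w(F)=\langle\cos F\rangle$.

**Lemma 1.** *Let $F$ and $X$ be linear functionals.*

*(a) The ratio $Z_b/Z_0$ is at most 1 and is nonincreasing in each $c_i$ and $z_j$. The function $w(F)$ is nonnegative and nondecreasing in each $z_j$. Also $\langle\exp F\rangle\le\exp(\frac12\langle F^2\rangle_{z=0})$.*

*(b) $w(F)\ge\exp(-\frac12\langle F^2\rangle)$, and $\langle X^2\rangle w(F)-\langle X^2\cos F\rangle\ge\langle X\sin F\rangle^2$.*

*(c) Let $E$ be a linear subspace, and let $\langle\cdot\rangle_E$ be the expectation conditioned on $E$. If $h\ge0$ is constant on every translate of $E$, then*
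$$
\langle\cos F\rangle_E\ge\frac{\langle h\cos F\rangle}{\langle h\rangle},\qquad
\langle F^2\rangle_E\le\frac{\langle hF^2\rangle}{\langle h\rangle}.
$$

These are versions of the inequalities in [12, 13]. Appendix A contains a proof.

### 4.2 Reduction to a box, and proof of Theorem 1

By Lemma 1(a), cutting bonds can only increase $Z_\Omega(q)/Z_\Omega(0)$. The expression in (3.2) is therefore nondecreasing when the side of $\Omega$ is doubled. The same lemma gives the monotonicity in $e$ and $z_v$.

Expand the square in (3.1) and apply Jensen's inequality. Since $S_0$ is even in $\varphi$, we obtain $Z_\Omega(q)/Z_\Omega(0)\ge\exp(-\frac12e^2a^2|\Omega||q|^2)$. So the limit exists and $T(q)\le\frac12e^2|q|^2$. The shifts $\varphi\to\varphi+2\pi\alpha$ show that $T$ is periodic under $\mathcal S$. This proves the upper bound in Theorem 1.

For a lower bound, cut $\Omega$ into boxes of side $\ell$. In each box, split the mass term into a term for the box average $\bar\varphi$ and a sum of squares of $Q(\varphi_x-\bar\varphi)$, and drop the latter. By Lemma 1(a), this again increases the ratio. What remains is the box with $e=0$, weighted by
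$$
\exp\Big(-\frac{s^2}{2}\Big|\frac{Q\bar\varphi}{2\pi}-q\Big|^2\Big),\qquad s=ea\ell .
$$
The $e=0$ weight is periodic in $\bar\varphi$, so Poisson summation gives
$$
T(q)\ge\frac{1}{a^2\ell^2}\log\frac{\Theta(0)}{\Theta(q)},\qquad
\Theta(q)=\sum_{\nu\in\mathcal K}w_\ell(\nu)\,\exp\Big(-\frac{2\pi^2|\nu|^2}{s^2}\Big)\cos(2\pi\nu\cdot q). \tag{4.1}
$$
Here $w_\ell(\nu)=\langle\cos(Q^T\nu\cdot\bar\varphi)\rangle$ is computed in the box with $e=0$. Terms with $\nu\notin\mathcal K$ vanish by the shift symmetries. One can read (4.1) as a sum over fractional instantons in the box.

For $\nu\in\mathcal K$ we have $w_\ell(\nu)>0$. Indeed, the expansion in the $z_v$ has nonnegative terms, and at least one of them is neutral and hence positive. If $q\notin\mathcal S$, then (3.3) gives $\Theta(q)<\Theta(0)$. This proves Theorem 1. ∎

The same bounds apply to Wilson loops, which switch on $q$ only inside a contour. Cutting the bonds that cross a rectangular contour and tiling its interior gives an area law, with coefficient at least the right side of (4.1). For $q=Q\alpha\in\mathcal S$, shift $\varphi$ by $2\pi\alpha$ inside the contour. Only the crossing bonds change, and Jensen's inequality gives a perimeter law.

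### 4.3 Ordering at large distances

We must now bound $w_\ell(\nu)$ from below when $\ell$ is large and the $z_v$ are small. By Lemma 1(a), $\langle\cos(v\cdot\bar\varphi)\rangle$ decreases if we turn off every coupling except $z=z_v$. The field $\chi=v\cdot\varphi$ then decouples from the others, with action
$$
\frac\kappa2\sum_{\langle xx'\rangle}(\chi_x-\chi_{x'})^2-z\sum_x\cos\chi_x,\qquad \frac1\kappa=4\pi\Delta .
$$
In this subsection we assume $\Delta\le3$, and $c,C$ denote positive absolute constants.

**Boxes.** Attach half a bond, with stiffness $2\kappa$ and a free endpoint, to each of the $4\ell$ outgoing links of an $\ell\times\ell$ box. This does not change the distribution of $\chi$ inside. Let $t_E,t_W,t_N,t_S$ be the averages of the endpoint values along the four sides, and let $\bar\chi$ be the average over the sites. Define
$$
X=t_E-t_W,\quad Y=t_N-t_S,\quad P=t_E+t_W-t_N-t_S,\quad U=\bar\chi-\tfrac14(t_E+t_W+t_N+t_S).
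$$
The two quantities we follow are
$$
R_\ell=\langle X^2\rangle=\langle Y^2\rangle,\qquad M_\ell=\langle\cos t_E\rangle .
$$
One can think of $R_\ell/4\pi$ as the effective dimension of the cosine at scale $\ell$, and of $M_\ell$ as its effective coupling. For a single site, $R_1=4\pi\Delta$ and $M_1=\exp(-\pi\Delta)I_1(z)/I_0(z)>0$. By reflection symmetry, $X$ and $Y$ are uncorrelated with each other and with $P$ and $U$.

A box of side $L\ell$ consists of $L^2$ independent boxes of side $\ell$, which we call *cells*, conditioned on the subspace $E$ where facing endpoints agree. A *mismatch* is a linear combination of differences between facing side averages. Mismatches vanish on $E$, so Lemma 1(c) applies to any nonnegative function $h$ of them. Below, brackets containing variables from several cells refer to the independent cells.

On $E$, the variable $X$ of the large box equals $\mathcal X=L^{-1}\sum_cX_c$. Taking $h=1$ gives $R_{L\ell}\le R_\ell$.

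For $L=2$, the variables $P$ and $U$ of the large box are $\frac14\sum_c(P_c\pm X_c\pm Y_c)$ and $\sum_c(\frac14U_c\pm\frac1{16}X_c\pm\frac1{16}Y_c)$. Hence
$$
\langle P^2\rangle_{2\ell}\le\tfrac14\langle P^2\rangle_\ell+\tfrac12R_\ell,\qquad
\langle U^2\rangle_{2\ell}\le\tfrac14\langle U^2\rangle_\ell+\tfrac1{32}R_\ell . \tag{4.2}
$$
All these variances are thus bounded by $C$, including at $z=0$. By Lemma 1(a), the fourth moments of $X,Y,P$ are bounded by $C$ as well.

**Flows.** A *flow* assigns an outflow $j_{c,d}$ to each side $d$ of each cell $c$, with opposite values on facing sides. It defines a functional
$$
\Phi=\sum_c\Phi_c,\qquad \Phi_c=\sum_dj_{c,d}\,t_{c,d},
$$
and $w(\Phi)=\prod_cw(\Phi_c)$. A cell is *neutral* if its outflows sum to zero. In that case
$$
\Phi_c=j^x_cX_c+j^y_cY_c+j^P_cP_c,\qquad j^x=\tfrac12(j_E-j_W),\quad j^y=\tfrac12(j_N-j_S),\quad j^P=\tfrac12(j_E+j_W).
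$$

**Lemma 2.** *Let $L\ge16$ and $p\ge4$. Let $\mathcal A$ be a set of cells in the central square of side $L/2$, at mutual distances at least $p$. For each $b\in\mathcal A$ there is a flow, with functional $\Phi^b$, that has the following properties.*

- *The outflow is $1/L$ through each segment of the east boundary and zero through the rest of the boundary.*
- *Cell $b$ contributes $t_E$, the other cells of $\mathcal A$ contribute 0, and all remaining cells are neutral.*
- *At distance $\rho$ from $b$, $|j_c|\le C/(1+\rho)$. Summing over neutral cells,*
$$
\sum_c\big[(j^x_c)^2+(j^y_c)^2\big]\le\Big(\frac1{2\pi}+\frac C{p^2}\Big)\log L+C,\qquad
\sum_c(j_c^P)^2\le\frac C{p^2}\log L+C .
$$

This flow is a discretized Coulomb field, constructed in Appendix B. Applying Lemma 1(b) in each neutral cell gives
$$
w(\Phi^b)\ge c\,M_\ell\,L^{-R_\ell/4\pi-C/p^2}. \tag{4.3}
$$
Let $t$ denote the east average of the large box. Then $W^b=t-\Phi^b$ is a mismatch.

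The next lemma is the energy–entropy argument. A unit charge has the weight (4.3), and there are of order $L^2$ places to put it.

**Lemma 3.** *For $L\ge16$ and $p\ge4$,*
$$
M_{L\ell}\ge c\,L^{-R_\ell/4\pi-C/p^2}\min\big\{1,\ (L/2p)^2M_\ell\big\}. \tag{4.4}
$$
*Consequently, for each $D>0$ there is an $L_0$ such that $R_\ell\le8\pi-D$ implies $M_{\ell'}\ge\min\{cL_0^{-4},M_\ell\}$ for all $\ell'\ge L_0\ell$.*

*Proof.* Let $\mathcal A$ be a grid of spacing $p$, containing $m\ge(L/2p)^2$ cells. Put
$$
h=\prod_{b\in\mathcal A}(1+\lambda\cos W^b),\qquad \lambda=\min\{1,1/(mM_\ell)\}.
$$
Expanding the product gives
$$
\langle h\rangle=\sum_{\sigma\in\{0,\pm1\}^{\mathcal A}}(\lambda/2)^{|\sigma|}\,w\Big(\sum_b\sigma_bW^b\Big),
$$
where $|\sigma|$ counts the nonzero entries. Each cell $b$ with $\sigma_b\neq0$ contributes exactly $M_\ell$, because the other flows avoid it. Every other cell contributes at most 1. Hence $\langle h\rangle\le(1+\lambda M_\ell)^m\le3$.

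All terms in the corresponding expansion of $\langle h\cos t\rangle$ are nonnegative. Keeping those with a single $\sigma_b=-1$ gives
$$
\langle h\cos t\rangle\ge\frac\lambda2\sum_bw(\Phi^b).
$$
Lemma 1(c) and (4.3) now give (4.4).

If $R_\ell\le8\pi-D$, choose $p$ so that the exponent of $1/L$ in (4.4) is at most $2-D/8\pi$. For all $L$ beyond some power of two $L_0$, we then have $M_{L\ell}\ge\min\{cL^{-2},M_\ell\}$. Every power of two that is at least $L_0$ is a product of factors in $[L_0,L_0^2)$. Since $R$ is nonincreasing, we can iterate. ∎

The marginal case $R_1=8\pi$ requires a second effect: charges stiffen the field.

**Lemma 4.** *For each $\varepsilon\in(0,1]$ there are $L\ge16$ and $D\in(0,1]$ such that $M_\ell\ge\varepsilon$ and $R_\ell\ge\varepsilon$ imply $R_{L\ell}\le R_\ell-D$.*

*Proof.* For any mismatch $W$, take $h=1+\cos W$ in Lemma 1(c) and then use Lemma 1(b):
$$
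R_{L\ell}\le R_\ell+\frac{\langle\mathcal X^2\cos W\rangle-R_\ell\,w(W)}{1+w(W)}\le R_\ell-\tfrac12\langle\mathcal X\sin W\rangle^2 . \tag{4.5}
$$
Apply Lemma 2 with $\mathcal A=\{b,b'\}$, where $b'$ lies $L/4$ cells east of $b$. Choose $W=\Phi^b-\Phi^{b'}$. This is a mismatch, given by a unit flow $j$ from $b$ to $b'$. Independence of the cells gives
$$
\langle\mathcal X\sin W\rangle=\frac{w(W)}{L}\sum_c\frac{\langle X_c\sin W_c\rangle}{w(W_c)} .
$$
The terms with $c=b,b'$ are bounded by $C/\varepsilon$. In a neutral cell, the fourth-moment bounds and Lemma 1(b) show that the term equals $R_\ell\,j_c^x+O(|j_c|^3)$.

The decay in Lemma 2 gives $\sum_c|j_c|^3\le C$. Also $\sum_cj^x_c=L/4$, because unit flux crosses each vertical cut between $b$ and $b'$, and no net flux crosses the others. The sum over cells is therefore $R_\ell L/4+O(1/\varepsilon)$. It is at least $\varepsilon L/8$ once $L\ge C/\varepsilon^2$.

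Finally, Lemmas 1(b) and 2 give $w(W)\ge c\,\varepsilon^2L^{-C}$. Substituting in (4.5) proves the claim. ∎

Once the cells are nearly rigid, their phases lock.

**Lemma 5.** *For each $\varepsilon\in(0,1]$ there are $L$ and $\eta>0$ such that $M_\ell\ge\varepsilon$ and $R_\ell,\langle P^2\rangle_\ell\le\eta$ imply $M_{L\ell}\ge1-\varepsilon$.*

*Proof.* Fix a cell $o$, and put $\vartheta=t_{o,E}$ and $m=L^2-1$. For each $b\ne o$, a unit flow along a path from $b$ to $o$ gives a mismatch
$$
W^b=t_{b,E}-\vartheta+N^b .
$$
Here $N^b$ is a combination of the $X_c,Y_c,P_c$, with variance at most $C_L\eta$. On $E$ we therefore also have $t=\vartheta+N'$, with $N'$ of the same kind.

Use Lemma 1(c) with $h=\prod_{b\neq o}(1+\cos W^b)$. We have $\langle h\rangle\ge1$, since its expansion has nonnegative terms. Dropping $N'$ and the $N^b$ thus costs at most $C_L\sqrt\eta$. Averaging over the cells other than $o$ gives
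$$
M_{L\ell}\ge\frac{\langle\cos\vartheta\,(1+M_\ell\cos\vartheta)^m\rangle}{\langle(1+M_\ell\cos\vartheta)^m\rangle}-C_L\sqrt\eta .
$$
The distribution of $\vartheta$ has nonnegative Fourier coefficients, and so does $(1+M_\ell\cos\vartheta)^m$. The denominator is therefore at least its value for uniform $\vartheta$, which is at least $c(1+M_\ell)^m/\sqrt m$.

It follows that the region $\cos\vartheta<1-\varepsilon/2$ has relative weight at most $C\sqrt m\,(1-\varepsilon^2/4)^m$. Choose $L$ large and then $\eta$ small. ∎

**Proposition 1.** *For every $\mu\in(0,1]$ there is a $\delta>0$, and for every $\varepsilon>0$ there is an $L(\mu,\varepsilon)$, with the following property. If $\Delta\le2+\delta$ and $M_{\ell_0}\ge\mu$, then*
$$
M_\ell\ge1-\varepsilon\quad\text{and}\quad\langle\cos\bar\chi\rangle_\ell\ge1-\varepsilon\qquad\text{for all }\ell\ge L(\mu,\varepsilon)\,\ell_0 .
$$
*Neither $\delta$ nor $L$ depends on $z$ or $\ell_0$.*

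*Proof.* Take $L$ and $D$ from Lemma 4 with parameter $\mu$, and set $\delta=D/8\pi$ and $\ell_1=L\ell_0$. Either $R_{\ell_0}<\mu$, or Lemma 4 applies. In both cases $R_{\ell_1}\le8\pi-D/2$. By (4.4) with $p=4$, we have $M_{\ell_1}\ge cL^{-C}\mu$.

Lemma 3 now bounds $M_\ell$ below by some $\mu'>0$, depending only on $\mu$, at all scales beyond $L_0\ell_1$.

Fix $\eta>0$. As long as $R_\ell\ge\eta$, Lemma 4 with parameter $\min(\mu',\eta)$ lowers $R_\ell$ by a fixed amount in a fixed number of doublings. So $R_\ell\le\eta$ after a bounded number of doublings. By (4.2), the same then holds for $\langle P^2\rangle$ and $\langle U^2\rangle$.

For small enough $\eta$, Lemma 5 with parameter $\min(\mu',\varepsilon/2)$ gives $M_\ell\ge1-\varepsilon/2$ at all sufficiently later scales. Finally $\bar\chi-t_E=U-X/2-P/4$, so $\langle\cos\bar\chi\rangle\ge M_\ell-2\sqrt\eta$. ∎

### 4.4 The continuum limit, and proof of Theorem 2

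We define $\Lambda$ by a finite-volume renormalization condition that does not involve $e$. Let $\ell_0$ be the largest power of two not exceeding $1/(\Lambda a)$. For each $v$, let $z_v(\Lambda a)$ be the smallest coupling for which the one-field model with $\Delta=\Delta_v$ satisfies
$$
M_{\ell_0}=\tfrac12 . \tag{4.6}
$$

The function $M_{\ell_0}$ is continuous in $z$ and vanishes at $z=0$. For any fixed $z>0$ we have $M_1>0$. Proposition 1, started from a single site, then gives $M_{\ell_0}>\frac12$ for all large $\ell_0$. Hence (4.6) has a solution below $z$ for all small $\Lambda a$. Since $z$ was arbitrary, $z_v(\Lambda a)\to0$.

Next apply Proposition 1 with $\mu=\frac12$. It shows that $\langle\cos(v\cdot\bar\varphi)\rangle\to1$ as $\ell/\ell_0\to\infty$, uniformly in $a$. If $Q^T\nu=\sum_vn_vv$, the triangle inequality for the $L^2$ norm of $1-\exp(iF)$ gives
$$
1-w_\ell(\nu)\le\Big(\sum_v|n_v|\Big)^2\max_v\big(1-\langle\cos(v\cdot\bar\varphi)\rangle\big).
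$$
Therefore, for every $\nu\in\mathcal K$,
$$
w_\ell(\nu)\to1\quad\text{as }\ell/\ell_0\to\infty,\ \text{uniformly in }a. \tag{4.7}
$$

*Part (a).* Choose $L_\nu$ so that $w_\ell(\nu)\ge\frac12$ for $\ell\ge L_\nu\ell_0$. Let $\ell$ be the smallest power of two with $\ell\ge L_\nu\ell_0$ and $ea\ell\ge|\nu|$. Since $T$ is monotone in $e$, we may lower $e$ until $s=|\nu|$. Keeping the terms $\pm\nu$ in $\Theta(0)-\Theta(q)$ gives
$$
\log\frac{\Theta(0)}{\Theta(q)}\ge1-\frac{\Theta(q)}{\Theta(0)}\ge
\frac{2\exp(-2\pi^2)\,\sin^2(\pi\nu\cdot q)}{\sum_{\nu'\in\mathcal K}\exp(-2\pi^2|\nu'|^2/|\nu|^2)} .
$$
Since $a\ell\le2\max(L_\nu/\Lambda,\ |\nu|/e)$, part (a) follows from (4.1). If $V=\{v\}$ and $Q^T\nu=v$, then $\mathcal K=\mathbb Z\nu$. The denominator is then less than 2, and $L_\nu$ is absolute.

*Part (b).* Fix $s_0$ and choose $\ell$ with $s_0\le s<2s_0$. As $e/\Lambda\to0$ we have $\ell/\ell_0\to\infty$. By (4.7) and dominated convergence, every $w_\ell(\nu)$ in (4.1) can be replaced by 1 in the limit.

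Let $q_\parallel$ be the projection of $q$ on the span of $\mathcal K$. Poisson summation and (3.3) then give
$$
\Theta(q)\propto\sum_{q'\in\mathcal S\cap\,\mathrm{span}\,\mathcal K}\exp\Big(-\frac{s^2}{2}|q_\parallel-q'|^2\Big).
$$
As $s_0\to\infty$, $s^{-2}\log[\Theta(0)/\Theta(q)]$ tends to $\frac12\mathrm{dist}(q,\mathcal S)^2$. This matches the upper bound of Theorem 1. ∎

The proof of (b) also applies at fixed bare coupling, with $\ell_0=1$. For any fixed $z_v>0$, it gives
$$
\lim_{a\to0}T(q)=\tfrac12e^2\,\mathrm{dist}(q,\mathcal S)^2 \tag{4.8}
$$
whenever $\Delta_v\le2+\delta(z_v)$ for all $v$. In the model of [3], the tension at fixed dimensionless bare coupling therefore survives the removal of the cutoff even for $g$ slightly below $\pi/2$.

One might worry that asymptotically free trajectories produce only the limiting value (4.8). They do not.

**Corollary.** *In the model (1.1), let $N\ge2$ and $0<\tau<\frac12$, and fix $e$. For all small $a$ there is a bare coupling $z(a)$, tending to zero with $a$, such that*
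$$
\min_{k\ne0\bmod N}T_k=\tau e^2 .
$$

*Proof.* The minimum vanishes at $z=0$. It is continuous in $z$, since (3.2) gives the Lipschitz constant $2/a^2$. By (4.8) it exceeds $\tau e^2$ at any fixed $z>0$ once $a$ is small. Take the smallest solution. ∎

## 5 Conclusions

A massless abelian gauge theory in two dimensions can confine all nonzero $N$-alities while having a free ultraviolet fixed point and a continuous chiral symmetry. Two flavors suffice, and Section 2.1 shows that one does not. More generally, within the class (3.1), the anomaly is the only source of screening at any coupling. If the deformations are relevant or marginal, all the remaining charges stay confined as the cutoff is removed.

Some questions remain open. Our bounds give continuum limits of the tensions along subsequences, and we have not shown that the limit is unique. We have not proved the rate $z\sim1/\log(1/\Lambda a)$ suggested by perturbation theory. For $e\gg\Lambda$, the lower bound in (1.2) is weaker than the estimate (2.3). Finally, the inequalities require $\theta=0$ and positive couplings, so they do not cover deformations with competing phases.

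## A Correlation inequalities

We prove Lemma 1 with the regulating mass present, so that the Gaussian part is positive definite. The inequalities persist as the mass is removed.

Completing the square turns the weight with shifts $b$ into a centered Gaussian weight with $\cos F_j$ replaced by $\cos(F_j+\alpha_j)$, for some phases $\alpha_j$. The same holds for the restriction of the weight to a translate of a subspace.

Take one copy $\phi=\xi-\zeta$ without phases and one copy $\phi'=\xi+\zeta$ with phases. The Gaussian weight factorizes into identical functions of $\xi$ and $\zeta$. Moreover,
$$
\begin{aligned}
\cos F(\phi)+\cos(F(\phi')+\alpha)&=2\cos\big(F(\xi)+\tfrac\alpha2\big)\cos\big(F(\zeta)+\tfrac\alpha2\big),\\
\cos F(\phi)-\cos(F(\phi')+\alpha)&=2\sin\big(F(\xi)+\tfrac\alpha2\big)\sin\big(F(\zeta)+\tfrac\alpha2\big).
\end{aligned}
$$
Expanding the interaction with the first identity shows that
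$$
B(f,f')=\big\langle f(\xi)\overline{f'(\zeta)}\big\rangle
$$
is a nonnegative Hermitian form. The second identity then gives, for every constant $\gamma$,
$$
\langle\cos(F-\gamma)\rangle_b\le w(F),\qquad\langle(F-\gamma)^2\rangle_b\ge\langle F^2\rangle . \tag{A.1}
$$
The second inequality follows from the first by scaling $F$ and $\gamma$ to zero.

*Part (a).* By (A.1), the derivatives of $\log(Z_b/Z_0)$ with respect to $c_i$ and $z_j$ are nonpositive. At $z=0$ the ratio is at most 1, so it is always at most 1.

Expanding in the $z_j$ gives $w\ge0$. With no phases, the second identity gives $\partial_{z_j}w(F)=2B(f,f)\ge0$, where $f=\sin F\sin F_j$.

Finally, completing the square writes $\langle\exp F\rangle$ as $\exp(\frac12\langle F^2\rangle_{z=0})$ times a ratio of the form $Z_b/Z_0$.

*Part (b).* With no phases, apply the Cauchy–Schwarz inequality for $B$ to $\exp i(F+X)$ and $\exp i(F-X)$. This gives the inequality of [13],
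$$
w(F)^2\,w(X)^2\le w(F+X)\,w(F-X). \tag{A.2}
$$
Setting $X=F$ and iterating gives $w(F)\ge w(F/2^m)^{4^m}$. The right side tends to $\exp(-\frac12\langle F^2\rangle)$.

Replacing $X$ by $uX$ in (A.2) and expanding to order $u^2$ gives
$$
\langle X^2\rangle w(F)-\langle X^2\cos F\rangle\ge\langle X\sin F\rangle^2/w(F).
$$
The claim follows because $w(F)\le1$.

*Part (c).* By (A.1), the conditional expectation of $\cos F$ on any translate of $E$ is at most its value on $E$. The conditional expectation of $F^2$ is at least its value on $E$. Average over the translates with weight $h$. ∎

## B Flows

We prove Lemma 2. Regard the cells as unit squares tiling $[0,L]^2$, and let $x_b$ be the center of $b$. Let $G$ be the Neumann Green function, with $\nabla^2G=\delta_{x_b}-L^{-2}$, and set
$$
J=\nabla\Big(G+\frac{x_1^2}{2L^2}\Big).
$$
Then $\nabla\cdot J=\delta_{x_b}$. The normal component of $J$ is $1/L$ on the east boundary and zero on the other three sides.

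The point $x_b$ is at distance at least $L/4$ from the boundary. The method of images therefore gives
$$
J=\frac{x-x_b}{2\pi|x-x_b|^2}+J',\qquad|J'|\le\frac CL,\qquad|\nabla J'|\le\frac C{L^2}.
$$

Let $j_{c,d}$ be the flux of $J$ through side $d$ of cell $c$. Every cell except $b$ is neutral. At distance $\rho\ge1$ from $b$ we have $|j_c|\le C/\rho$ and $j_c^P=O(\rho^{-2})$. Also $(j^x_c,j^y_c)$ equals the value of $J$ at the center of the cell, up to $O(\rho^{-2})$. Hence
$$
\sum_c\big[(j_c^x)^2+(j_c^y)^2\big]=\frac{\log L}{2\pi}+O(1),\qquad\sum_c(j^P_c)^2=O(1).
$$

It remains to impose the required outflows on the cells of $\mathcal A$. For $b'\in\mathcal A$ at distance $\rho$ from $b$, the required and actual outflows differ by a pattern with zero sum and size $O(1/(1+\rho))$. Every such pattern is produced by circulations of the same size around the four corners of $b'$.

These circulations preserve all divergences and the boundary flux. They affect only the $3\times3$ neighborhood of $b'$, and these neighborhoods are disjoint. The two sums therefore change by at most
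$$
C\sum_{b'\in\mathcal A}(1+\rho_{b'})^{-2}\le C+\frac{C}{p^2}\log L . \qquad ∎
$$
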